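# Staggered supersymmetric fermions and the XYZ chain

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct an exact correspondence between a family of supersymmetric $M_\ell$ fermion chains, with couplings of period $\ell+2$, and translation-invariant chains of spin $\ell/2$. In corresponding sectors the spectra agree with multiplicities, up to $\ell+1$ states of zero energy. For elliptic couplings the spin chain is the integrable XYZ chain of spin $\ell/2$, and a single fermion number already produces all its eigenvalues. For $\ell=1$ every positive staggering of period three is covered. This proves the three conjectures of Hagendorf and Fendley on the relation between the two models, and extends them to all momenta and all spins.

## 1 Introduction

The $M_\ell$ models [2, 3] are among the few interacting lattice systems with an exact $\mathcal N=2$ supersymmetry. They describe spinless fermions on a ring, of which at most $\ell$ may occupy consecutive sites. For $\ell=1$ the supercharge and the Hamiltonian are
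$$Q=\sum_x\lambda_x(1-n_{x-1})\,c_x^\dagger\,(1-n_{x+1}),\qquad H_f=\{Q,Q^\dagger\}.\tag{1}$$
If all $\lambda_x$ are equal, the model is critical and maps to the XXZ chain at $\Delta=-1/2$, with fermions becoming down spins [3].

This paper concerns the fate of that mapping away from the critical point. The natural partner of (1) with couplings of period three is the XYZ chain
$$H_{\rm XYZ}=-\frac12\sum_{j=1}^N\sum_{\alpha=x,y,z}J_\alpha(\sigma^\alpha_j\sigma^\alpha_{j+1}-1),\qquad J_xJ_y+J_yJ_z+J_zJ_x=0.\tag{2}$$
Fendley and Hagendorf observed that the same polynomials occur in the ground states of both models [4]. In [1] they found numerically that entire spectra coincide, though with different multiplicities. They stated this as their conjectures 6 and 7. They also proposed a dictionary based on Baxter's path basis [8], and conjectured the couplings to which it should lead (conjecture 8). The obstacle to a proof is that the fermion number is conserved, while the number of down spins is not. The construction of a complete mapping was left as an open problem.

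Less is known for larger $\ell$. For $\ell=2$, Hagendorf, Fokkema and Huijse found a two-parameter staggering that is solvable by Bethe ansatz and has a second supersymmetry [5]. For general $\ell$, the relation to the integrable chain of spin $\ell/2$ is recorded in [6, 7] as a conjecture even at the critical point.

Here we construct the mapping for every $\ell$. The spin chain with $N$ sites corresponds to the direct sum of all fermion chains with $N$ *empty* sites and a length divisible by $\ell+2$. Its momentum becomes the boundary twist of the fermions, and the momentum of the fermions is fixed by that twist. We prove three statements.

1. The two spectra agree with multiplicities, up to $\ell+1$ states of zero energy (theorem 1).
2. For elliptic couplings the spin chain is the XYZ chain of spin $\ell/2$ (theorem 2), and the fermion chain has commuting transfer matrices.
3. For these couplings the spectra of the summands are nested, so that the central one contains every eigenvalue (theorem 3).

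For $\ell=1$ the comparison of spectra holds for all positive $\lambda_1,\lambda_2,\lambda_3$. The couplings $J_x,J_y,J_z$ are then the roots of
$$2J^3-(\lambda_1^2+\lambda_2^2+\lambda_3^2)J^2+(\lambda_1\lambda_2\lambda_3)^2=0.\tag{3}$$

As an illustration, take the XYZ chain at momentum $\pi$. For $N=4$ the only summand has two fermions on six sites. Its characteristic polynomial is $E^2$ times that of the spin chain, as computed in [1]. For $N=8$ there are three summands, with $1$, $4$ and $7$ fermions on $9$, $12$ and $15$ sites. The outer two repeat eigenvalues of the middle one. This is the length at which different multiplicities were first seen in [1].

The mapping is a degenerate form of Baxter's vertex-face transformation [8], and we analyse it with identities familiar from cyclic homology [9]. No Bethe ansatz is used. Apart from elementary facts about theta functions, we quote only Sklyanin's representations and the fusion procedure, which define the XYZ chain of higher spin.

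The paper is organised as follows. In section 2 we define the fermion chains and rewrite them in terms of colourings. Section 3 contains the mapping, and section 4 identifies the spin chain. In section 5 we compare different fermion numbers and deduce the conjectures. Section 6 lists open problems. Two computations are placed in appendices.

## 2 Fermions and colourings

In this section we introduce the staggered chains and describe their states by the positions of the empty sites. Reducing these positions modulo $\ell+2$ reveals a second supersymmetry.

### 2.1 Basic definitions

Put $L=\ell+2\geq3$. Choose real numbers $p_1<\dots<p_L$ and weights $w_1,\dots,w_L>0$, and extend both with period $L$. Define
$$s(a,b,c)=\frac{w_b}{p_b-p_a}-\frac{w_b}{p_b-p_c}=\frac{w_b\,(p_c-p_a)}{(p_b-p_a)(p_c-p_b)},\tag{4}$$
and set $s=0$ if $b\equiv a$ or $b\equiv c$ modulo $L$. For distinct residues, $s$ is positive if $a,b,c$ are in cyclic order and negative otherwise. It vanishes for $a\equiv c$. Moreover,
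$$s(a,d,b)+s(b,d,c)=s(a,d,c)\qquad(d\not\equiv a,b,c).\tag{5}$$

Consider a ring of $M=LW$ sites with $N\geq2$ empty sites, or *holes*, at $x_1<\dots<x_N<x_{N+1}=x_1+M$. The exclusion rule says that all gaps $x_{j+1}-x_j$ lie between $1$ and $L-1$. The supercharge $Q$ fills the hole $x_j$ with the operator $s(x_{j-1},x_j,x_{j+1})^{1/2}c^\dagger_{x_j}$, provided that $x_{j+1}-x_{j-1}<L$. For $\ell=1$ this is (1) with arbitrary positive couplings $\lambda_x^2=s(x-1,x,x+1)$ of period three.

Let $|x\rangle=c_{x_1}\cdots c_{x_N}|{\rm full}\rangle$, where $|{\rm full}\rangle$ is the completely filled ring. We describe a state $|\psi\rangle$ by the wave function
$$\Psi(x)=\rho(x)^{-1/2}\langle x|\psi\rangle,\qquad \rho(x)=\prod_j\frac{w_{x_j}}{|p_{x_{j+1}}-p_{x_j}|},$$
and put $\Psi=0$ on forbidden sequences. Inserting $b$ between $a$ and $c$ multiplies $\rho$ by $|s(a,b,c)|$. Therefore
$$\begin{aligned}(Q^\dagger\Psi)(x_0,\dots,x_N)&=\sum_{j=0}^N(-1)^j\,\Psi(\dots,\widehat{x_j},\dots),\\ (Q\Psi)(x_1,\dots,x_N)&=\sum_{j=1}^N(-1)^j\sum_{x_j<d<x_{j+1}}s(x_j,d,x_{j+1})\,\Psi(x_1,\dots,x_j,d,\dots),\end{aligned}\tag{6}$$
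where the hat denotes omission. The first line is a simplicial coboundary, so that $Q^2=0$.

In $H_f=\{Q,Q^\dagger\}$, an insertion and a deletion that are not adjacent cancel. Write $(a,b,c)=(x_{j-1},x_j,x_{j+1})$, and let $\Psi[d]$ be the value of $\Psi$ with $x_j$ replaced by $d$. The remaining terms are
$$H_f\Psi=\sum_j\Big(1_{c-a<L}\sum_{a<d<c}s(a,d,c)\Psi[d]-\sum_{a<d<b}s(a,d,b)\Psi[d]+\sum_{b<d<c}s(b,d,c)\big(\Psi-\Psi[d]\big)\Big).\tag{7}$$
This local expression also defines $H_f$ for the twisted boundary condition $c^\dagger_{x+M}=\omega c^\dagger_x$. The cases $\omega=1$ and $\omega=-1$ are the Ramond and Neveu-Schwarz boundary conditions.

### 2.2 Colourings

Let $t^N=1$ and $\omega=(-1)^{N-1}t$. The anticommutation relations give
$$\Psi(x_2,\dots,x_N,x_1+M)=t\,\Psi(x_1,\dots,x_N).$$
The translation operator $T_f$ of the fermions multiplies $|{\rm full}\rangle$ by $(-1)^{M-1}\omega$. We denote by $\mathcal F^t_{N,W}$ the space of states with $N$ holes on $M=LW$ sites, twist $\omega$, and
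$$T_f^L=\big((-1)^{M-1}\omega\big)^L.\tag{8}$$
Condition (8) says that $\Psi$ is unchanged when all holes move by $L$ sites. Thus $\Psi$ depends only on the *colours* $a_j=x_j\bmod L$.

Call a cyclic sequence of colours *proper* if adjacent colours differ. Its *winding* is $L^{-1}\sum_j((a_{j+1}-a_j)\bmod L)$, with residues taken in $\{0,\dots,L-1\}$. Deleting an entry from any cyclic sequence lowers the winding by $0$ or $1$. The allowed hole configurations on $LW$ sites give exactly the proper sequences of winding $W$.

Let $A$ be the space of functions on $\mathbb Z_L$. Let $\mathcal C_N\subset A^{\otimes N}$ consist of the functions that vanish on improper sequences, and put $(T\Psi)(a_1,\dots,a_N)=\Psi(a_2,\dots,a_N,a_1)$. We have found that
$$\bigoplus_W\mathcal F^t_{N,W}=\{\Psi\in\mathcal C_N:T\Psi=t\Psi\}.$$
We claim that on this space
$$H_f\Psi=\frac12\sum_j\sum_{d\in\mathbb Z_L}\Big(\big(|s(a,d,c)|-|s(a,d,b)|-|s(b,d,c)|\big)\Psi[d]+|s(b,d,c)|\,\Psi\Big).\tag{9}$$

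To see this, let $d\not\equiv a,b,c$, and put $\alpha=s(a,d,b)$ and $\beta=s(b,d,c)$. The hole $b$ can move to an allowed position of colour $d$ precisely when $\alpha\beta<0$. In that case the first sum in (7) contributes precisely when $\alpha+\beta>0$. By (5), the coefficient of $\Psi[d]$ is therefore always
$$(\alpha+\beta)_+-\alpha_+-\beta_+=\tfrac12(|\alpha+\beta|-|\alpha|-|\beta|),$$
where $\alpha_+=\max(\alpha,0)$. The diagonal terms of (7) and (9) differ by one half of $\sum_j\big(s(a,b,c)+\sum_ds(b,d,c)\big)$. With $\kappa_b=\sum_{d\neq b}w_d/(p_d-p_b)$ we have
$$\sum_ds(b,d,c)=\kappa_b-\kappa_c-\frac{w_b+w_c}{p_c-p_b},\qquad\sum_js(a,b,c)=\sum_j\frac{w_b+w_c}{p_c-p_b}.$$
Hence the difference vanishes, which proves (9).

### 2.3 The second supersymmetry

We call $t=(-1)^{N-1}$ the *Ramond sector*, and mark it by a superscript $R$. A bar denotes projection onto this sector.

Formula (9) is unchanged if the cyclic order of the colours is reversed. Applying section 2.1 to the reversed order gives a second supercharge $\widetilde Q$ on the spaces $\mathcal C_N^R$, with the same Hamiltonian. The operator $Q^\dagger$ preserves the winding, and $\widetilde Q^\dagger$ raises it by one. Their sum is
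$$(\delta\Psi)(a_0,\dots,a_N)=\sum_{j=0}^N(-1)^j\,\Psi(\dots,\widehat{a_j},\dots).$$
We have $\delta^2=0$. For the norm $N^{-1}\sum\rho|\Psi|^2$, the adjoint $\delta^\dagger=Q+\widetilde Q$ is given by the second line of (6), with $|s|$ in place of $s$ and a sum over all colours. Expanding as before, we find that $\{\delta,\delta^\dagger\}$ is twice the right-hand side of (9). Sorting these identities by their effect on the winding gives
$$\{Q,Q^\dagger\}=\{\widetilde Q,\widetilde Q^\dagger\}=H_f,\tag{10}$$
and all other anticommutators of the four supercharges vanish.

Call an eigenstate with $E\neq0$ *primary* if $Q$ and $\widetilde Q$ annihilate it. By (10), the eigenstates with $E\neq0$ decompose into quadruplets
$$\Psi,\quad Q^\dagger\Psi,\quad\widetilde Q^\dagger\Psi,\quad Q^\dagger\widetilde Q^\dagger\Psi\tag{11}$$
with $\Psi$ primary. Their labels are $(N,W)$, $(N+1,W)$, $(N+1,W+1)$ and $(N+2,W+1)$.

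## 3 The mapping to a spin chain

We now define the spin chain and state the correspondence. We then construct two intertwiners, which are inverse to each other up to a factor outside the Ramond sector. That sector is treated last.

### 3.1 The spin chain

A single spin takes values in $V=A/\mathbb C1$, the functions of a colour modulo constants. Its dimension is $\ell+1$. Thus $\mathcal S_N=V^{\otimes N}$ is the quotient of $A^{\otimes N}$ by the span of the functions that are independent of at least one variable. For $U\in A\otimes A$ put
$$(hU)(a,c)=\frac12\sum_b|s(a,b,c)|\,\big(U(a,c)-U(b,c)-U(a,b)+U(b,b)\big).\tag{12}$$
This vanishes if $U$ depends on one variable only, so $h$ acts on $V\otimes V$. The Hamiltonian of the periodic spin chain is $H_s=\sum_{j=1}^Nh_{j,j+1}$. We write $\mathcal S_N^t$ for the subspace on which $T=t$.

**Theorem 1.** *For all $\ell\geq1$, all couplings (4), all $N\geq2$ and $t^N=1$,*
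$$\prod_W\det\big(E-H_f\big|\mathcal F^t_{N,W}\big)=E^{\nu}\det\big(E-H_s\big|\mathcal S^t_N\big),\tag{13}$$
*where $\nu=(-1)^N(\ell+1)$ in the Ramond sector and $\nu=0$ otherwise.*

### 3.2 Two intertwiners

Let $\Pi:A^{\otimes N}\to\mathcal S_N$ be the quotient map. Define $\Phi:\mathcal S_N\to\mathcal C_N$ by
$$\Phi(u_1\otimes\dots\otimes u_N)(a_1,\dots,a_N)=\prod_{j=1}^N\big(u_j(a_j)-u_j(a_{j+1})\big),\qquad a_{N+1}=a_1.\tag{14}$$
Both maps commute with $T$. We claim that, as maps between $\mathcal C_N$ and $\mathcal S_N$,
$$\Phi\Pi=1+(-1)^NT,\qquad\Pi\Phi=1+(-1)^NT,\tag{15}$$
$$\Pi H_f=H_s\Pi,\qquad H_f\Phi=\Phi H_s.\tag{16}$$

Expanding (14) amounts to choosing one endpoint of each edge of the ring. The two uniform choices give $1+(-1)^NT$. Any other choice omits some vertex and takes some vertex twice in succession. The corresponding term is then annihilated by $\Pi$, and it vanishes if the function being evaluated lies in $\mathcal C_N$. This proves (15).

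For the first relation in (16), note that the right-hand side of (9) vanishes on improper sequences. Indeed, the coefficient of $\Psi[d]$ is zero if $a=b$ or $b=c$. Thus (9) holds on all of $\mathbb Z_L^N$. Its terms containing $|s(a,d,c)|$ are independent of $b$, so $\Pi$ annihilates them. The other terms add up to $\sum_jh_{j,j+1}\Psi$.

For the second relation, let $u,v$ be the factors in (14) on the edges $(a,b)$ and $(b,c)$. Put $u_{ab}=u(a)-u(b)$ and $G=h(u\otimes v)$. We suppress the other factors, so that $\Psi[d]=u_{ad}v_{dc}$. Using $v_{dc}=v_{db}+v_{bc}$ and $u_{ad}=u_{ab}+u_{bd}$, the terms of (9) containing $\Psi[d]$ become
$$G(a,b)+G(b,c)-G(a,c)-\frac12\sum_d|s(a,d,b)|\,u_{ad}\,v_{bc}-\frac12\sum_d|s(b,d,c)|\,u_{ab}\,v_{dc}.$$
Since $G(b,b)=0$, the first three terms give $\Phi h_{j-1,j}$. The last two cancel against the last term of (9) after summation over $j$, because $v_{bd}+v_{dc}=v_{bc}$. This proves (16).

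Outside the Ramond sector, $1+(-1)^Nt\neq0$. There $\Phi$ is an isomorphism, and theorem 1 follows.

### 3.3 The Ramond sector

In this sector (15) reads $\Phi\Pi=\Pi\Phi=0$. We show that the kernel of each map equals the image of the other, except at zero energy.

We need the open version of (14). Define $\partial:\mathcal S_N\to A^{\otimes(N+1)}$ by
$$\partial(u_1\otimes\dots\otimes u_N)(a_0,\dots,a_N)=\prod_{j=1}^N\big(u_j(a_j)-u_j(a_{j-1})\big).$$
Call a function of $a_1,\dots,a_N$ *normalised* if it vanishes whenever $a_j=a_{j+1}$ for some $j<N$. Expanding the product gives
$$U=\Pi\big(\partial U(a_0,\cdot)\big),\qquad\partial\Pi\Psi=\delta\Psi\quad(\Psi\text{ normalised}),\tag{17}$$
$$\Phi U(a_1,\dots,a_N)=(-1)^N\,\partial U(a_1,\dots,a_N,a_1).\tag{18}$$
By the first identity, $\partial$ is injective and every $U$ has a normalised representative. By the second, $\ker\Pi=\ker\delta$ on $\mathcal C_N$.

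*The image of $\Phi$.* Let $\Psi$ be normalised, and put $\chi(a_1,\dots,a_{N-1})=\Psi(a_1,\dots,a_{N-1},a_1)$. Every $\chi\in\mathcal C_{N-1}$ arises in this way. By (17) and (18),
$$(-1)^N\Phi\Pi\Psi=\big(T+(-1)^N\big)\Psi+\sum_{j=2}^N\chi_j,\qquad\chi_j=(-1)^{j-1}\chi(\dots,\widehat{a_j},\dots).$$
The first term has no component in the Ramond sector. Let $\theta$ denote the signed translation, equal to $(-1)^{n-1}T$ on $n$ sites. Then $\theta\chi_j=(\theta\chi)_{j+1}$ for $j<N$, and $\theta\chi_N=\chi_1$. Averaging over the powers of $\theta$ yields
$$\Phi\Pi\overline\Psi=(-1)^N\,\frac{N-1}{N}\,\delta\overline\chi.\tag{19}$$
Hence $\Phi\mathcal S^R_N=\delta\mathcal C^R_{N-1}$. The quotient $\ker\Pi/\operatorname{im}\Phi$ is therefore the cohomology of $\delta$. On it, $H_f=\frac12\{\delta,\delta^\dagger\}$ acts as zero.

*The kernel of $\Phi$.* Suppose that $\Phi U=0$, and consider
$$\Xi(a_1,\dots,a_N)=\sum_d|s(a_1,d,a_2)|\;\partial U(a_1,d,a_2,\dots,a_N).$$
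This function is normalised. By (18) it also vanishes for $a_N=a_1$, so it lies in $\mathcal C_N$. Expanding the factors with $j\geq3$ gives $\Pi\Xi=-2h_{12}U$. By translation, $H_sU\in\operatorname{im}\Pi$. Thus $H_s$ acts as zero on $\ker\Phi/\operatorname{im}\Pi$.

Now restrict both maps to the generalised eigenspaces of an eigenvalue $E\neq0$. There $\ker\Pi=\operatorname{im}\Phi$ and $\ker\Phi=\operatorname{im}\Pi$. Both spaces consequently have dimension $\operatorname{rank}\Phi+\operatorname{rank}\Pi$. Finally, the number of proper sequences is $(L-1)^N+(-1)^N(L-1)$, while $\dim\mathcal S_N=(L-1)^N$. The difference can only occur at $E=0$ in the Ramond sector. This completes the proof of theorem 1. $\square$

*States of zero energy.* The same maps recover the known number $z_N$ of zero-energy states in $\mathcal C_N^R$ [2, 3, 14]. Every cocycle $\Xi\in\mathcal C_{N+1}$ equals $\delta(\Xi(a_0,\cdot))$. By (17) and (18), $\partial$ therefore identifies $\ker\Phi$ with these cocycles, and $\Pi\mathcal C^R_N$ with the coboundaries. Counting dimensions gives $z_N-z_{N+1}=(-1)^N(\ell+1)$ and $z_2=\dim V$. Thus
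$$z_N=\ell+1\quad(N\text{ even}),\qquad z_N=0\quad(N\text{ odd}).\tag{20}$$

These states have winding $N/2$. To see this, let $e_b$ be the indicator function of the colour $b$. The cocycle $\partial(e_b^{\otimes(N-1)})$ is supported on sequences in which every second colour is $b$, and these have winding $N/2$. Its value on $(a,c,a,c,\dots)$ is $\pm(e_b(a)-e_b(c))$, whereas all coboundaries vanish there. Hence these cocycles span the cohomology. Their projections onto $\ker H_f$ have the same winding.

## 4 Relation to the eight-vertex model

In this section we identify the density (12). For spin $1/2$ this is linear algebra. For general spin we choose elliptic couplings and compare $h$ with the derivative of the fused $R$-matrix.

### 4.1 Spin one-half

Let $\ell=1$. On $V$ we use the linear forms $u(2)-u(3)$, $u(3)-u(1)$ and $u(1)-u(2)$, whose sum is zero. An element of $V\otimes V$ is then a $3\times3$ matrix $U_{ij}$ with vanishing row and column sums. From (12),
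$$(hU)_{12}-(hU)_{21}=\tfrac12(\lambda_1^2+\lambda_2^2+\lambda_3^2)(U_{12}-U_{21}),\qquad(hU)_{33}=\tfrac12\lambda_3^2(U_{33}-U_{11}-U_{22}),$$
and cyclically. The diagonal entries are coordinates on the symmetric tensors. In these coordinates $h$ is the matrix
$$\tfrac12\operatorname{diag}(\lambda_1^2,\lambda_2^2,\lambda_3^2)\,K,\qquad K_{ij}=2\delta_{ij}-1.$$
It is similar to a real symmetric matrix, and its eigenvalues are the roots $J_x,J_y,J_z$ of (3). They obey the constraint in (2). The eigenvalue on the antisymmetric tensor is $J_x+J_y+J_z$.

This matrix is symmetric with respect to the quadratic form $K$. That form is a multiple of the determinant on $\operatorname{Sym}^2V$, since it vanishes on squares. Because $SL_2(\mathbb C)$ maps onto $SO_3(\mathbb C)$, a change of basis of $V$ takes an orthogonal eigenbasis to multiples of $|{++}\rangle\pm|{--}\rangle$ and $|{+-}\rangle+|{-+}\rangle$. In that basis $h$ is the density of (2). Hence $H_s=H_{\rm XYZ}$ for all positive couplings.

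### 4.2 Elliptic couplings

Let $q=e^{{\rm i}\pi\tau}\in(0,1)$, $\gamma=1/L$ and $[\xi]=\vartheta_1(\pi\xi,q)$. We use Baxter's vectors in the form
$$|\xi\rangle=\begin{pmatrix}\vartheta_3(\pi\xi,q^2)\\ \vartheta_2(\pi\xi,q^2)\end{pmatrix},\qquad\langle\eta|\xi\rangle:=\det\big(|\xi\rangle,|\eta\rangle\big)=\Big[\frac{\xi+\eta}2\Big]\Big[\frac{\xi-\eta}2\Big].$$
The ratio $p(\xi)$ of the second component to the first is an even elliptic function of order two, with periods $2$ and $2\tau$. The *elliptic couplings* are given by
$$p_a=p(\xi_a),\qquad w_a=p'(\xi_a),\qquad\xi_a=z+2a\gamma,\qquad z\in\mathbb R+\tau/2.\tag{21}$$
The function $p$ maps this line, taken modulo $2$, diffeomorphically onto the unit circle. Moreover, (4) is unchanged if $p$ is composed with a Möbius transformation. Hence (21) is a special case of section 2.1. Comparing zeros and residues gives
$$s(a,b,c)=\frac{[0]'}{2}\,\frac{[\xi_b]\,\langle\xi_a|\xi_c\rangle}{\langle\xi_a|\xi_b\rangle\langle\xi_b|\xi_c\rangle}.$$
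As $q\to0$ we recover the critical $M_\ell$ model. For $\ell=1$ we find $\lambda_x^2\propto[\xi_x]^2/([\xi_x-\gamma][\xi_x+\gamma])$, that is,
$$\lambda_x\propto\big|\vartheta_1(\pi z+2\pi x/3,q)\big|^{3/2}.\tag{22}$$

Let $\Theta_\ell$ be the space of forms of degree $\ell$ in the components of $|\xi\rangle$. We also regard its elements as polynomials of degree at most $\ell$ in $p$. Put $F(r)=\prod_a(r-p_a)$. By partial fractions, the pairing
$$(f,u)=\sum_a\frac{f(p_a)}{F'(p_a)}\,u(a)\ \propto\ \sum_a[\xi_a]\,f(\xi_a)\,u(a)\tag{23}$$
identifies $\Theta_\ell$ with the dual of $V$. The two expressions are proportional because $[\xi_a]\prod_{b\neq a}\langle\xi_b|\xi_a\rangle$ is independent of $a$.

We recall the definition of the XYZ chain of spin $\ell/2$. Sklyanin's Lax operator [10], in the factorised form of [11], acts on $\mathbb C^2\otimes\Theta_\ell$ by
$$\big(\mathsf S(X)f\big)(\xi)=\frac1{[\xi]}\sum_{\epsilon=\pm}\epsilon\,|X+\gamma+\epsilon\xi\rangle\langle X+(\ell+1)\gamma-\epsilon\xi|\;f(\xi+\epsilon\gamma).$$
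The fusion procedure [12, 13] applies because $[\gamma][2\gamma]\cdots[\ell\gamma]\neq0$. One multiplies $\ell$ copies of $\mathsf S$ with arguments in steps of $\gamma$, and passes to the symmetric part of $(\mathbb C^2)^{\otimes\ell}$. Up to a scalar factor and a shift of the argument, the result is an $R$-matrix on $\Theta_\ell\otimes\Theta_\ell$ whose value at zero is the permutation. Its braid form satisfies
$$\check R(X-Y)\,\mathsf S_1(X)\mathsf S_2(Y)=\mathsf S_1(Y)\mathsf S_2(X)\,\check R(X-Y),\qquad\check R(0)=1.\tag{24}$$
The XYZ density is $-\frac12\check R'(0)$. Finally, let $(Zf)(\xi)=f(\xi+1)$. Up to a phase, this is the rotation of a spin by $\pi$ about the $z$-axis.

**Theorem 2.** *For the couplings (21), the transpose of $h$ with respect to (23) is*
$$h^{\sf t}=-\tfrac12\,(1\otimes Z)\,\check R'(0)\,(1\otimes Z)+{\rm const}.\tag{25}$$
*The constant does not depend on $z$.*

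For even $N$ the operators $Z$ are removed by rotating every second spin. For odd $N$ they amount to a twist by $\pi$.

*Proof.* Let
$$P(\xi)=\frac{|X+\xi\rangle\langle X-\xi|}{[X][\xi]}$$
be the projector onto $|X+\xi\rangle$ along $|X-\xi\rangle$, so that $P(-\xi)=1-P(\xi)$. Define
$$(\mathcal Lu)(\xi)=\sum_{\epsilon=\pm}P(\epsilon\xi)\,u(\xi+\epsilon\gamma).\tag{26}$$
This is Sklyanin's operator for spin zero. It maps functions on the lattice (21) with parameter $z+\gamma$ to matrix-valued functions on the lattice with parameter $z$. It preserves constants, and so acts on $V$. In appendix A we prove that
$$\mathcal L_1\mathcal L_2\,h(z+\gamma)-h(z)\,\mathcal L_1\mathcal L_2=\tfrac12\big(\mathcal L_1\,\partial_X\mathcal L_2-(\partial_X\mathcal L_1)\,\mathcal L_2\big).\tag{27}$$

Transpose $\mathcal L$ with respect to the second form of (23), and take the adjugate in $\mathbb C^2$. The adjugate of $|\xi\rangle\langle\eta|$ is $-|\eta\rangle\langle\xi|$. We also have $(\ell+1)\gamma=1-\gamma$ and $\langle\eta+1|=-\langle\eta|\sigma^z$. The result is therefore $-\mathsf S(X)\sigma^z/[X]$. Furthermore $\sigma^z\mathsf S\sigma^z=Z\mathsf SZ$, and $h$ is symmetric in its two sites. Thus (27) says that $k(z)=(1\otimes Z)h(z)^{\sf t}(1\otimes Z)$ obeys
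$$k(z+\gamma)\,\mathsf S_1\mathsf S_2-\mathsf S_1\mathsf S_2\,k(z)=\tfrac12(\mathsf S_1'\mathsf S_2-\mathsf S_1\mathsf S_2').$$
Differentiating (24) shows that $-\frac12\check R'(0)$ obeys the same equation. The difference $D(z)$ of the two solutions satisfies $D(z+\gamma)\mathsf S_1\mathsf S_2=\mathsf S_1\mathsf S_2D(z)$.

Apply this relation $\ell$ times and fuse the auxiliary spaces into a space labelled $0$. At the point where the $R$-matrix is the permutation, we obtain $D_{12}(z+\ell\gamma)=D_{01}(z)$. As this holds for all $z$, the operator $D(z)$ acts trivially on both factors, and so is a scalar. By theorem 1, $H_s$ has the eigenvalue zero for $N=3$ and every $z$. This leaves finitely many possible values for the scalar, which is constant by continuity. $\square$

It follows from theorems 1 and 2 that the eigenvalues of $H_f$ on $\mathcal F^t_{N,W}$ lie in a finite set that is independent of $z$. By continuity, *the characteristic polynomial on each $\mathcal F^t_{N,W}$ is independent of $z$*.

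### 4.3 The transfer matrix of the fermion chain

The operator (26) also shows that the fermion chain is integrable without the restriction (8). We take Ramond boundary conditions and define
$$\big(\mathcal T(X)\Psi\big)(x)=\sum_{\epsilon\in\{\pm\}^N}\operatorname{tr}\big(P(\epsilon_1\xi_{x_1})\cdots P(\epsilon_N\xi_{x_N})\big)\,\Psi(x+\epsilon/2).$$
Here $\Psi$ belongs to the chain with half-integer sites, whose parameter is $z+\gamma$.

The right-hand side vanishes on forbidden sequences. Indeed, a gap changes by at most one, and it cannot change if it equals $0$ or $L$, because $P(\xi)P(-\xi)=0$. Hence $\mathcal T(X)$ is a restriction of Sklyanin's transfer matrix, and $\mathcal T(X)\mathcal T(Y)=\mathcal T(Y)\mathcal T(X)$.

The first sum in (6) vanishes automatically if a gap equals $0$ or $L$. The identity $P(\xi)+P(-\xi)=1$ then gives $\mathcal TQ^\dagger=Q^\dagger\mathcal T$. In appendix A we show that $\mathcal TQ=Q\mathcal T$. The products $\mathcal T(X)\mathcal T(Y)$ therefore act on a single chain, and commute with each other and with $H_f$.

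## 5 Coincidence of the spectra

Theorem 1 involves all fermion numbers, whereas the conjectures of [1] involve only one. In this section we show that the other summands contribute no new eigenvalues. The idea is to follow the decomposition by winding as $z$ moves to $-z$.

### 5.1 Nested spectra

**Theorem 3.** *Take the elliptic couplings, or $\ell=1$ and arbitrary positive couplings. Fix $N$, $t$ and $E$. The values of $W$ for which $E$ is an eigenvalue of $H_f$ on $\mathcal F^t_{N,W}$ form a set of consecutive integers that is symmetric about $N/2$.*

*Proof.* For $E=0$ in the Ramond sector this was shown in section 3.3, so we exclude that case. We begin with the elliptic couplings.

We continue all operators meromorphically to complex $z$, reading $|s|$ as $\pm s$ according to the cyclic order of the labels. The algebraic identities above persist, and the eigenvalues remain constant. Let $g=g_z:(\Theta_\ell^*)^{\otimes N}\to\mathcal S_N$ be the identification given by the first form of (23). By theorem 2, $g^{-1}H_sg$ is independent of $z$.

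The numbers $\mu_a=f(p_a)/F'(p_a)$ are the residues of $f/F$. Differentiating $f/F$ with respect to $z$ gives $\dot\mu_a=\sum_{c\neq a}(\mu_aw_c+w_a\mu_c)/(p_a-p_c)$. Hence
$$\dot g=Bg,\qquad B=\sum_jB_j,\qquad(B_ju)(a)=\sum_{c\neq a}w_c\,\frac{u(c)-u(a)}{p_a-p_c},\tag{28}$$
where $B_j$ acts on site $j$.

Outside the Ramond sector, let $\mathcal P_W(z)$ be the eigenspace of $E$ in $\mathcal F^t_{N,W}$. In the Ramond sector, let it be the subspace of primary states. In both cases $\Pi$ is injective on $\mathcal P=\bigoplus_W\mathcal P_W$. Put
$$\mathcal E_W(z)=g_z^{-1}\Pi\,\mathcal P_W(z).$$
The direct sum $\mathcal E=\bigoplus_W\mathcal E_W(z)$ is independent of $z$. Outside the Ramond sector this is clear, since $\mathcal E$ is a joint eigenspace of $T$ and $g^{-1}H_sg$. For the Ramond sector it is proved in appendix B.

We claim that
$$\frac{d}{dz}\mathcal E_W\subset\mathcal E_{W-1}+\mathcal E_W+\mathcal E_{W+1}.\tag{29}$$
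This is an analogue of Griffiths transversality. Let $\Psi(z)\in\mathcal P_W(z)$. The derivative of $g^{-1}\Pi\Psi$ lies in $\mathcal E$, so it equals $g^{-1}\Pi\Xi$ for some $\Xi\in\mathcal P$. By (28),
$$\Pi\Xi=\Pi\dot\Psi-B\Pi\Psi.\tag{30}$$

Outside the Ramond sector we apply $\Phi$ to (30). Expand $\Phi B\Pi\Psi$ at a sequence $a$, as in section 3.2. Since $B_j$ changes a single entry, it can remove at most one repetition. Every surviving term therefore evaluates $\Psi$ on a sequence obtained from $a$ by one deletion and one insertion. The two windings differ by at most one. By (15), $\Xi$ has only the windings $W$ and $W\pm1$.

In the Ramond sector we apply $\partial$ instead. The same expansion now involves two deletions and one insertion. By (17), $\delta\Xi$ has windings between $W-1$ and $W+2$. Both $Q^\dagger$ and $\widetilde Q^\dagger$ are injective on primary states. Considering the lowest and the highest winding of $\Xi$, we again find only $W$ and $W\pm1$. This proves (29).

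Next, $p_a(-z)=p_{-a}(z)$. The substitution $z\to-z$ thus reverses the order of the colours and exchanges $Q$ with $\widetilde Q$. Consequently
$$\mathcal E_W(-z)=\mathcal E_{N-W}(z).\tag{31}$$
Suppose that $\mathcal E_{W_0}=0$ for some $W_0\geq N/2$. By (29), the subspace $\bigoplus_{W>W_0}\mathcal E_W(z)$ is independent of $z$. By (31) it then equals $\bigoplus_{W<N-W_0}\mathcal E_W(z)$. The two ranges of $W$ are disjoint, so the subspace is zero.

This proves the theorem outside the Ramond sector, and for primary states within it. The labels in (11) turn a symmetric interval at $N$ into symmetric intervals at $N+1$ and $N+2$. Hence the theorem holds for the whole Ramond sector.

Finally, let $\ell=1$, and let $\chi_W(E)$ be the characteristic polynomial on $\mathcal F^t_{N,W}$. We have shown that $\chi_W=\chi_{N-W}$, and that $\chi_{W+1}$ divides $\chi_W^{\,\deg\chi_{W+1}}$ for $W\geq N/2$. These are polynomial conditions on $\lambda_1,\lambda_2,\lambda_3$. By (22) they hold for
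$$\lambda_x^2\propto1-6q\cos\big(2\pi(\operatorname{Re}z+2x/3)\big)+O(q^2),$$
with an arbitrary overall scale. Such couplings fill an open set, so the conditions hold identically. $\square$

### 5.2 The conjectures of Hagendorf and Fendley

Combining theorems 1 and 3 with (20), we obtain the following.

**Corollary.** *Let $N=2m$, and take couplings as in theorem 3. The eigenvalues of $H_s$ on $\mathcal S_N^t$ are exactly those of $\ell m$ fermions on $(\ell+2)m$ sites, with twist $\omega=-t$, in the sector (8). The only exception is $E=0$ for $t=-1$, which occurs $\ell+1$ times for the fermions and not for the spins.*

Now take $\ell=1$ and $(\lambda_1,\lambda_2,\lambda_3)=(2y,2,2y)$, so that $H_f$ is the operator $4H_{(f)}$ of [1]. With $\zeta^2=1+8y^2$, the roots of (3) are
$$1+\zeta,\qquad1-\zeta,\qquad(\zeta^2-1)/2.$$
These are the XYZ couplings of [1]. As in the examples given there, the number of fermions is $m$.

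- Momentum $\pi$ corresponds to Ramond boundary conditions, and (8) reads $T_f^3=(-1)^{m+1}$. This is conjecture 6.
- Momentum zero corresponds to Neveu-Schwarz boundary conditions, and (8) reads $T_f^3=(-1)^m$. This is conjecture 7.
- The couplings (22) are those of conjecture 8, with the free parameter taken on the line $\operatorname{Im}z=\operatorname{Im}\tau/2$.

In the first two cases, (13) gives the difference between the multiplicities: it is the contribution of the chains with $m+3k$ fermions on $3(m+k)$ sites, $k\neq0$. By theorem 3, all these states are degenerate with states at $k=0$. At the supersymmetric point, this realises root-of-unity degeneracies of the kind studied in [15, 16] as coincidences between fermion chains of different lengths.

## 6 Conclusion

We have shown that a family of staggered $M_\ell$ chains is equivalent to homogeneous chains of spin $\ell/2$. The mapping is the product formula (14). Together with the quotient map it factorises $1+(-1)^NT$, which explains why the supersymmetric momentum is special. For elliptic couplings we identified the spin chain with the fused XYZ chain, and showed that one fermion number gives all its eigenvalues.

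Several questions remain open. For each twist, the correspondence covers one eigenvalue of the fermion translation by $\ell+2$ sites. We have no spin chain for the other eigenvalues, although the transfer matrix of section 4.3 exists there. Furthermore, theorem 1 and the algebra (10) hold for all couplings (4), which depend on $2\ell+1$ parameters. The elliptic couplings depend on three, including the scale. For $\ell\geq2$ it would be interesting to know whether any of the other chains is integrable, and which supersymmetric field theories describe them near the critical point.

## Appendix A. The exchange relation

Here we prove (27) and the relation $\mathcal TQ=Q\mathcal T$. We label colours by their positions $\xi$, so that
$$s(a,b,c)=\partial_b\log\frac{p(b)-p(a)}{p(b)-p(c)}.$$

Fix signs $\epsilon_1,\epsilon_3$, and put $a'=a+\epsilon_1\gamma$ and $c'=c+\epsilon_3\gamma$. We first show that
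$$\sum_{\epsilon=\pm}s(a,b,c)\,P(\epsilon_1a)P(\epsilon b)P(\epsilon_3c)\Big|_{b=b'-\epsilon\gamma}=s(a',b',c')\,P(\epsilon_1a)P(\epsilon_3c).\tag{32}$$
Both sides are odd elliptic functions of $b'$. The simple poles of $P(\epsilon b)$ are cancelled by the zeros of $s(a,b,c)$ at the half-periods. As a function of $b$, the factor $s$ has residue $1$ at $\pm a$ and $-1$ at $\pm c$. Since $P(\xi)P(-\xi)=0$, only the poles at $b'=\pm a'$ and $b'=\pm c'$ survive on the left, with the same residues as on the right. The difference is odd and constant, hence zero.

Let $a<c<a+2$ be lattice points, ordered by their real parts. For a function $J(a,b,c)$ that vanishes at $b=a$ and at $b=c$, put
$$(IJ)(a,c)=\sum_{a<b<c}s(a,b,c)J(a,b,c).$$
We set $IJ=0$ for $c\equiv a$. Multiply (32) by $J(a',b',c')$, and sum over $\epsilon_1$, $\epsilon_3$ and $a'<b'<c'$.

The right-hand side gives $\mathcal L_1\mathcal L_2IJ$. On the left, the terms with $a<b<c$ give $I\mathcal L_1\mathcal L_2\mathcal L_3J$. There remain the terms with $b=a$, $(\epsilon_1,\epsilon)=(-,+)$, and those with $b=c$, $(\epsilon,\epsilon_3)=(-,+)$. In these, a pole of $s$ meets a zero of the product of projectors. With $\Omega=(1-P)P'=P'P$, where the prime on $P$ denotes $\partial_\xi$, we obtain
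$$\begin{aligned}(\mathcal L_1\mathcal L_2IJ-I\mathcal L_1\mathcal L_2\mathcal L_3J)(a,c)={}&\sum_\epsilon\Omega(a)P(\epsilon c)\,J(a-\gamma,a+\gamma,c+\epsilon\gamma)\\&+\sum_\epsilon P(\epsilon a)\Omega(c)\,J(a+\epsilon\gamma,c-\gamma,c+\gamma).\end{aligned}\tag{33}$$

By (6), $Q$ is the alternating sum of the operators $I$ over the gaps. The second term of (33) for one gap cancels the first term for the next. Hence $\mathcal TQ=Q\mathcal T$.

Now write $h=\frac12(h_++h_-)$, where $h_\pm$ contains the terms of (12) with $\pm s>0$. Then $h_+(u\otimes v)=IJ$ with $J=(u(a)-u(b))(v(c)-v(b))$. Since $P(\xi)$ and $P(-\xi)$ are complementary projectors, the map $u\otimes v\mapsto J$ intertwines $\mathcal L_1\mathcal L_2$ with $\mathcal L_1\mathcal L_2\mathcal L_3$. Put $(\mathcal N_+u)(\xi)=\Omega(\xi)(u(\xi+\gamma)-u(\xi-\gamma))$. Then (33) gives
$$(\mathcal L_1\mathcal L_2h_+-h_+\mathcal L_1\mathcal L_2)(u\otimes v)=\big(\mathcal Lu(a)-u(c-\gamma)\big)\mathcal N_+v(c)-\mathcal N_+u(a)\big(\mathcal Lv(c)-v(a+\gamma)\big).$$
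This also holds for $a=c$, where both sides vanish. Modulo functions of one variable, the right-hand side is $\mathcal Lu\otimes\mathcal N_+v-\mathcal N_+u\otimes\mathcal Lv$.

The reflection $\xi\to-\xi$ preserves $\mathcal L$ and exchanges $h_+$ with $h_-$. It yields the same relation for $h_-$, with $\Omega$ replaced by $-PP'$ in the definition of $\mathcal N_-$. Finally, the image of $P$ depends on $X+\xi$ and its kernel on $X-\xi$, so that $\partial_XP=(1-P)P'-PP'$. Thus $\mathcal N_++\mathcal N_-=\partial_X\mathcal L$, which proves (27).

## Appendix B. Primary states

Here we show that $g_z^{-1}\Pi\mathcal P(z)$ is independent of $z$ in the Ramond sector. We characterise this space as the common kernel of a family of operators.

For $U\in A^{\otimes N}$, restrict $\overline U$ to $a_N=a_1$, project onto the Ramond sector for $N-1$ sites, and apply $\Pi$. Call the result $\beta U$. If $U$ is independent of one variable, two of its translates cancel under the projection, and $\Pi$ annihilates the others. Hence $\beta$ is a map $\mathcal S_N^R\to\mathcal S^R_{N-1}$. Up to a factor, it is the boundary map of the reduced cyclic complex [9]. Equation (19) says that $\Phi=(-1)^N(N-1)\,\partial\beta$. At non-zero energy we therefore have
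$$\ker\beta=\ker\Phi=\operatorname{im}\Pi.\tag{34}$$

Put $\beta_z=g_z^{-1}\beta g_z$. Under (23), the transpose of the restriction to $a_N=a_1$ is
$$f(r_1,\dots,r_{N-1})\longmapsto\frac{F(r_1)f(r_N,r_2,\dots,r_{N-1})-F(r_N)f(r_1,\dots,r_{N-1})}{r_1-r_N}.$$
Thus $\beta_z$ is linear in the polynomial $F$.

An even elliptic function of order two with periods $2/L$ and $2\tau$ is a rational function of $p$ of degree $L$. The points $p_a(z)$ form one of its fibres. Hence $F$ varies in a two-dimensional space, which for generic $z$ is spanned by $F$ and $\dot F$. It follows that $\ker\beta_z\cap\ker\dot\beta_z$ is the common kernel of all the $\beta_z$, and is independent of $z$.

We compute this intersection at energy $E\neq0$. By (34), its elements have the form $g^{-1}\Pi\Psi$, and the remaining condition is $\beta B\Pi\Psi=0$. Since $\Psi$ vanishes for $a_N=a_1$, only $B_1$ and $B_N$ contribute to the restriction of $B\Psi$. By (28) they give
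$$\sum_{c\neq a_1}\frac{w_c}{p_{a_1}-p_c}\big(\Psi(c,a_2,\dots,a_{N-1},a_1)+\Psi(a_1,\dots,a_{N-1},c)\big).$$
We rotate the arguments of $\Psi$, and translate the second term by one site. This shows that the expression has the same Ramond projection as
$$(-1)^N\sum_cs(a_1,c,a_2)\,\Psi(a_1,c,a_2,\dots,a_{N-1}).$$
That projection is a non-zero multiple of $(Q-\widetilde Q)\Psi$. As $\ker\Pi=\ker\delta$, the condition becomes $\delta(Q-\widetilde Q)\Psi=0$.

Put $\delta_-=Q^\dagger-\widetilde Q^\dagger$. By (10), $\{\delta_-^\dagger,\delta\}=0$ and $\{\delta_-^\dagger,\delta_-\}=2H_f$. Write a quadruplet as $\Psi_0$, $\delta\Psi_0$, $\delta_-\Psi_0$, $\delta\delta_-\Psi_0$. The operator $\delta\delta_-^\dagger$ sends the third state to $2E\,\delta\Psi_0$ and annihilates the other three. Its kernel is therefore $\mathcal P+\ker\delta$. The intersection is thus $g_z^{-1}\Pi\mathcal P(z)$, as required.

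## References

[1] C. Hagendorf and P. Fendley, *The eight-vertex model and lattice supersymmetry*, J. Stat. Phys. 146 (2012) 1122, arXiv:1109.4090.

[2] P. Fendley, K. Schoutens and J. de Boer, *Lattice models with N=2 supersymmetry*, Phys. Rev. Lett. 90 (2003) 120402.

[3] P. Fendley, B. Nienhuis and K. Schoutens, *Lattice fermion models with supersymmetry*, J. Phys. A 36 (2003) 12399, arXiv:cond-mat/0307338.

[4] P. Fendley and C. Hagendorf, *Exact and simple results for the XYZ and strongly interacting fermion chains*, arXiv:1006.0237; *Ground-state properties of a supersymmetric fermion chain*, arXiv:1011.6386.

[5] C. Hagendorf, T. B. Fokkema and L. Huijse, *Bethe ansatz solvability and supersymmetry of the $M_2$ model of single fermions and pairs*, J. Phys. A 47 (2014) 485201.

[6] C. Hagendorf, *Spin chains with dynamical lattice supersymmetry*, J. Stat. Phys. 150 (2013) 609, arXiv:1207.0357.

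[7] C. Hagendorf and J. Liénardy, *Open spin chains with dynamic lattice supersymmetry*, arXiv:1612.02951.

[8] R. J. Baxter, *Eight-vertex model in lattice statistics and one-dimensional anisotropic Heisenberg chain II*, Ann. Phys. 76 (1973) 25.

[9] J.-L. Loday, *Cyclic Homology*, Springer (1992).

[10] E. K. Sklyanin, *Some algebraic structures connected with the Yang-Baxter equation. Representations of quantum algebras*, Funct. Anal. Appl. 17 (1983) 273.

[11] K. Hasegawa, *Ruijsenaars' commuting difference operators as commuting transfer matrices*, Commun. Math. Phys. 187 (1997) 289.

[12] E. Date, M. Jimbo, T. Miwa and M. Okado, *Fusion of the eight vertex SOS model*, Lett. Math. Phys. 12 (1986) 209.

[13] T. Takebe, *Bethe ansatz for higher spin eight-vertex models*, J. Phys. A 28 (1995) 6675.

[14] L. Huijse and C. Hagendorf, *On the ground states of the $M_\ell$ models*, arXiv:1509.08879.

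[15] T. Deguchi, *Construction of some missing eigenvectors of the XYZ spin chain at the discrete coupling constants and the exponentially large spectral degeneracy of the transfer matrix*, arXiv:cond-mat/0109078.

[16] K. Fabricius and B. M. McCoy, *An elliptic current operator for the eight-vertex model*, arXiv:cond-mat/0606190.
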